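\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\f}{\varphi}
\newcommand{\frontier}{\textsc{Frontier}}

\title{Exact Thresholds for Blockchain Mining Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiayias, Koutsoupias, Kyropoulou and Tselekounis proved that honest mining is a Nash equilibrium of their immediate-release game if no miner has more than $0.361$ of the computational power, and that it is not one if some miner has at least $0.455$. We close this gap. Honest mining is an equilibrium if and only if no miner has more than $h_0=0.4194\ldots$, the unique root of an equation involving the value of one optimal stopping problem. The same value determines the threshold $\hat h_0=0.3293927\ldots$ of the strategic-release game. Both characterizations hold against history-dependent strategies with any number of forks, and both extend to games in which honest miners may switch sides in a tie. In particular, the selfish-mining bound $(1-\gamma)/(3-2\gamma)$ of Eyal and Sirer is the exact threshold if and only if $\gamma\ge0.212\ldots$. Below this value there is no interval on which the threshold is a continuously differentiable function of $\gamma$.
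\end{abstract}

\section{Introduction}

Bitcoin \cite{N08} is maintained by miners who are free to ignore its rules. It is therefore important to know how large a miner can be before ignoring them pays. Kiayias et al.\ \cite{KKKT16} posed this question for two stochastic games. In the \emph{immediate-release} game a miner chooses only where to mine. In the \emph{strategic-release} game he also chooses when to publish. They bounded the critical size in each game and asked for tight results. This paper determines both thresholds.

\subsection{The blockchain protocol}

Miners add blocks to a rooted tree, each at a rate proportional to his computational power. Only the blocks on the longest path are rewarded. The honest strategy, \frontier, extends this path and publishes at once. If everybody follows it, a miner with a fraction $p$ of the power gets a fraction $p$ of the rewards. A miner can hope for more by growing a fork that later displaces the blocks of others. The longer his fork, the more he has to gain, and so the further behind he is willing to fall. The resulting decision problem has infinitely many relevant states.

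\subsection{Our results}

Everything is governed by one function $u(p)$: the value, relative to honest play, of owning a fork of one block that competes with two honest blocks. It is the limit of the explicit recurrence \eqref{eq:T}, which converges geometrically.

\begin{itemize}
\item In the immediate-release game, \frontier\ is a Nash equilibrium if and only if every miner has power at most $h_0$, where $h_0$ is the unique root in $(0,1/2)$ of
\[u(p)=\frac{1-2p}{1-p}.\]
Moreover $0.4194<h_0<0.4195$ (Theorem~\ref{thm:imm}). The bounds proved in \cite{KKKT16} are $0.361\le h_0\le0.455$. The experimental value $0.418$ given there is slightly too small.

\item In the strategic-release game the same holds with the unique root $\hat h_0$ of
\[u(p)=\frac{1-3p}{1-2p},\]
and $0.3293927<\hat h_0<0.3293928$ (Theorem~\ref{thm:str}). The bound proved in \cite{KKKT16} is $\hat h_0\ge0.308$.

\item Both theorems are proved for general tie-breaking. Suppose that a fraction $\gamma$ of the honest power follows a withheld block that is published to create a tie. Then the threshold equals $(1-\gamma)/(3-2\gamma)$ exactly when $\gamma\ge\bar\gamma=0.212\ldots$. For example, it is exactly $1/4$ for $\gamma=1/2$. No analytic formula gives the threshold on any subinterval of $(0,\bar\gamma)$ (Theorem~\ref{thm:gamma}).
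\end{itemize}

The proofs assign a potential to each fork and add these potentials up, so we never assume that a miner keeps a single fork. The digits come from explicit bounds on the value of long forks, followed by short tables in which each entry can be checked from two neighbors.

\paragraph{Open problems:} We do not know whether $h_0$ and $\hat h_0$ are algebraic. We also do not describe the equilibria above the thresholds.

\subsection{Related work}

The closest work is \cite{KKKT16}. Our recurrence is their potential recurrence with the gain per level set to $p$, and our potential for a leading fork is theirs. To our knowledge, their bounds are the best previously proved for the immediate-release game. Grunspan and P\'erez-Marco \cite{GP24} computed the value $0.4291$ for a related catch-up problem. That problem charges the miner per block found instead of per level, so its threshold is not $h_0$. In \cite{KLOS19} the games are modified by payments between miners.

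More is known when blocks can be withheld. Eyal and Sirer \cite{ES14} showed that selfish mining is profitable above $(1-\gamma)/(3-2\gamma)$, and Nayak et al.\ \cite{NKMS16} combined it with mining from behind. Our deviation in Section~\ref{sec:str} is of this type. Sapirshtein et al.\ \cite{SSZ16} linearized the objective, as we do, and estimated the threshold by solving truncated Markov decision processes. The numerical value $0.329393$ appears in \cite{GP24}. Lee \cite{L26} repaired the truncation argument of \cite{SSZ16}, proved geometric convergence and a logarithmic bound on how far an optimal miner trails, and discussed why closed forms are hard to find. We use analogues of these two estimates.

Sakurai et al.\ \cite{SNS26} study withholding with a broad action space and two tie parameters $\gamma^-,\gamma^+$. We adopt these parameters, although the models differ in details. Their algorithms enclose the threshold within $2.415\cdot10^{-7}$ on a grid of parameters, and within $10^{-3}$ everywhere. For withholding, our contribution is a necessary and sufficient condition, valid also at the threshold itself, together with Theorem~\ref{thm:gamma}.

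Two further ideas come from elsewhere. Adding up the values of separate options resembles Weber's treatment of bandit problems \cite{W92}. Backward induction from two-sided bounds at a horizon was used for the Chow--Robbins game in \cite{HW13}.

\section{The Mining Game and its Variants}\label{sec:model}

There are at least two miners, with positive powers $p_i$ that sum to $1$. To test whether \frontier\ is an equilibrium, we single out Miner~1, of power $p$, and merge the others into an honest Miner~2, of power $q=1-p$. For $p<1/2$ we write
\[
\delta=q-p,\qquad \rho=\frac pq,\qquad \mu=\frac{p^2}{\delta},\qquad \kappa=\frac{pq}{\delta}=p+\mu,\qquad \theta=2\sqrt{pq}<1 .
\]

\begin{definition}[State]
A state is a rooted tree of blocks, each labeled by its miner and marked as released or not. One released block of maximum height is the \emph{tip}. Its height is denoted by $H$, and its path from the root is the \emph{main chain}. Any other block of height $H$ is \emph{early} if it already existed when the main chain reached that height.
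\end{definition}

The game starts from the root alone and has parameters $\gamma^-,\gamma^+\in[0,1)$. Before each phase Miner~1 chooses as his \emph{target} any block that does not yet have a child of his. He may also name a \emph{challenger}, which is a released block of height $H$ other than the tip. The phase then has two steps.
\begin{description}
\item[Mining.] With probability $p$, Miner~1 adds a child to his target. Otherwise Miner~2 mines and releases a block, which becomes the tip. If there is a challenger, it is the parent of this block with probability $\gamma^+$ if it is early and $\gamma^-$ if it is not. In all other cases the parent is the old tip.
\item[Release.] Miner~1 releases any blocks he likes, together with their ancestors. If the maximum released height increases, he chooses the new tip among the highest released blocks.
\end{description}
This is the strategic-release game. In the immediate-release game every block must be released in the phase in which it is mined, so there are no early blocks. Strategies may be randomized and may depend on the whole history.

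The games of \cite{KKKT16} have $\gamma^-=\gamma^+=0$. We work in their main setting of unbounded payment delay. They allow a miner only one block per level and analyze one fork at a time. All our profitable deviations obey these restrictions, so the thresholds do not depend on them. The tie rule of \cite{ES14,SSZ16} is $\gamma^-=0$, $\gamma^+=\gamma$.

\begin{definition}[Utility]
Let $H_t$ be the height after $t$ phases, and let $S_t$ be the number of blocks of Miner~1 on the main chain at that time. His utility is $\mathbb E[\liminf_t S_t/H_t]$. His \emph{surplus} over a period is the increase of $S_t-pH_t$.
\end{definition}

\frontier\ has utility $p$, so it is a best response exactly when no strategy has utility above $p$.

A block is \emph{fresh} if it has never been on the main chain. Fresh blocks belong to Miner~1 and their children are fresh. Hence they form disjoint paths, which we call \emph{branches}. The state of a branch is $(a,\ell)$, where $a$ is its number of blocks and $H+1-\ell$ is the height of its top block. Thus $\ell=1$ is a tie and $\ell\le0$ is a lead. All blocks above height $H$ are fresh, so $a\ge1-\ell$. If $\ell=1$, the state also records whether the top is early, in which case we call the branch early.

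A challenger is always fresh, and a fresh target is the top of a branch. We regard a target that is not fresh as the top of an \emph{empty} branch, which has $a=0$ and $\ell\ge1$ and is not early.

Let $\f$ be a function on branch states, called a potential. For a branch $B$, let $B^+$ be the result of adding a block to it. Let $m(B)$ be the conditional expectation, given that Miner~2 mines the next block, of the new potential of $B$ plus the number of its blocks that cease to be fresh. A branch with no blocks left has potential $0$.

\begin{proposition}\label{prop:pot}
Let $p<1/2$. Let $\f\ge0$ satisfy $\f=a-p-\ell\mu$ for $\ell\le0$ and $\f\le a\rho^{\ell-1}$ for $\ell\ge1$. Suppose that, with any challenger or none,
\begin{equation}\label{eq:pot}
m(B)\le\f(B)\qquad\text{and}\qquad p\,\f(B^+)+q\,m(B)-pq\le\f(B)
\end{equation}
for every branch $B$, empty or not. Then every strategy has $\limsup_t S_t/H_t\le p$ almost surely. In the immediate-release game, \eqref{eq:pot} is needed only for branches that have $\ell\ge1$ and are not early.
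\end{proposition}

\begin{proof}
Let $R_t\ge S_t$ count the blocks of Miner~1 that are not fresh after $t$ phases, and put
\[X_t=R_t-pH_t+\sum_B\f(B),\]
where the sum is over all branches at that time. We have $S_t-pH_t\le X_t$, and $\liminf H_t/t\ge q$ almost surely. It therefore suffices to show that $\limsup X_t/t\le0$ almost surely.

\emph{A release step does not increase $X$.} Nothing changes unless $H$ grows, say by $j\ge1$. The new tip then lies in a branch with $\ell\le1-j$. If part of this branch stays fresh, the sum of its potential and $R$ falls by $j\mu$. Otherwise $R$ grows by $a$ while a potential of at least $a-p$ disappears, and the change $-pj$ of $-pH$ covers the difference. In every other branch $a$ is unchanged and $\ell$ grows by $j$. This does not raise its potential, by $j$ applications of the first inequality in \eqref{eq:pot} with no challenger.

\emph{The mining step.} Consider phase $t+1$. Let $\xi_t$ be the change of $X$ in the mining step that comes from the term $-pH$ and from the branches of the target and the challenger, including their contribution to $R$. By \eqref{eq:pot}, no other branch gains potential, and the conditional mean of $\xi_t$ given the past is at most $0$. Thus $X_{t+1}-X_t\le\xi_t$. The strong law for martingales finishes the proof once we show that $\sup_t\mathbb E\xi_t^2<\infty$.

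Fix $c\in(1,q/p)$. Let $n_i(s,t)$ count the blocks mined by Miner~$i$ in phases $s,\dots,t$, and put
\[D_t=\max_{s\le t+1}\bigl(c\,n_1(s,t)-n_2(s,t)\bigr)\ge0.\]
This is the maximum of a random walk with bounded steps and negative drift. It has an exponential tail, uniformly in $t$.

Take a nonempty branch in state $(a,\ell)$ at time $t$. Suppose that it was started in phase $s$ and has received $a'\ge a$ blocks in all. It was started on a block of height at most $H_{s-1}$, so
\[n_2(s,t)\le H_t-H_{s-1}\le a'+\ell-1.\]
Since $n_1(s,t)\ge a'$, we get $(c-1)a\le D_t+\ell$. For $\ell\ge2$ this gives $(a+1)\rho^{\ell-2}=O(1+D_t)$. For $\ell\le1$ it gives $|\ell|\le a=O(1+D_t)$. Only a branch with $\ell\le1$ can contribute to $R$, and an empty branch has $\f(B^+)\le1$. Hence $|\xi_t|=O(1+D_t)$, as required.
\end{proof}

\section{The Immediate-Release Game}

Suppose that Miner~1 has a branch in state $(a,\ell)$, with $\ell\ge1$ and not early, which competes only with blocks of Miner~2. In a \emph{race} he mines on this branch, releases at once, and names its top as challenger whenever $\ell=1$. The race ends when the branch joins the main chain. He may also give up whenever $\ell\ge2$.

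Each new level costs $p$ in surplus. At $\ell=1$, a block of Miner~1 ends the race with surplus $a+1-p$, and a block of Miner~2 on the challenger ends it with surplus $a-p$. So the best expected surplus in a race of at most $n$ phases is $V_n=T^n0$, where for $a\ge0$
\begin{equation}\label{eq:T}
(Tf)(a,\ell)=
\begin{cases}
pa+q\bigl(\gamma^-a+(1-\gamma^-)f(a,2)\bigr),&\ell=1,\\[2pt]
\max\{0,\ pf(a+1,\ell-1)+qf(a,\ell+1)-pq\},&\ell\ge2.
\end{cases}
\end{equation}
The operator $T$ is monotone and $T0\ge0$, so $V_n$ increases to a limit $V$. We define
\[u(p)=V(1,2).\]
This function depends on $\gamma^-$ but not on $\gamma^+$.

\subsection{\frontier\ is a NE iff \boldmath$p\le h_0$, where $h_0=0.4194\ldots$}

\begin{theorem}\label{thm:imm}
The equation
\[(1-\gamma^-)\bigl(1-u(p)\bigr)=\frac p{1-p}\]
has a unique root $h$ in $(0,1/2)$. In the immediate-release game, \frontier\ is a Nash equilibrium if and only if $p_i\le h$ for every miner $i$. For $\gamma^-=0$ the root $h_0$ satisfies $0.4194<h_0<0.4195$.
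\end{theorem}

Since $V(1,1)=1-q(1-\gamma^-)(1-u)$, the condition behind the theorem has two equivalent forms:
\begin{equation}\label{eq:I}
(1-\gamma^-)(1-u)\ge p/q\qquad\Longleftrightarrow\qquad V(1,1)\le q. \tag{I}
\end{equation}
We first collect the properties of $V$. Part (b) is an analogue of Corollary~1 of \cite{KKKT16}.

\begin{lemma}\label{lem:V}
Let $p<1/2$.
\begin{enumerate}
\item[(a)] $0\le V(a,\ell)-V_N(a,\ell)\le\rho^{(\ell-1)/2}\sum_{n\ge N}(a+n)\theta^n$. Hence $V$ is finite, is continuous in $p$, and satisfies $V=TV$.
\item[(b)] $0\le V(a+1,\ell)-V(a,\ell)\le\rho^{\ell-1}$.
\item[(c)] If $V(A,2)\le A$, then $V(a,\ell+1)\le V(a,\ell)\le a$ for all $a\ge A$ and $\ell\ge1$.
\item[(d)] If \eqref{eq:I} holds, then $V(a,\ell+1)\le V(a,\ell)\le a\rho^{\ell-1}$ for all $a\ge0$ and $\ell\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Delta_n=V_{n+1}-V_n$. Then $\Delta_0(a,1)\le a$, and $\Delta_0(a,\ell)=0$ for $\ell\ge2$. Also
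\[\Delta_n(a,\ell)\le p\Delta_{n-1}(a+1,\ell-1)+q\Delta_{n-1}(a,\ell+1),\]
with the first term absent for $\ell=1$. As $p\rho^{-1/2}+q\rho^{1/2}=\theta$, induction gives $\Delta_n(a,\ell)\le(a+n)\theta^n\rho^{(\ell-1)/2}$. Each $V_n$ is continuous in $p$, and the convergence is locally uniform in $p$.

(b) Both inequalities pass from $V_n$ to $V_{n+1}$. For $\ell\ge2$ use $p\rho^{\ell-2}+q\rho^\ell=\rho^{\ell-1}$. For $\ell=1$ use $p+q(\gamma^-+(1-\gamma^-)\rho)\le1$.

(c) Let $a\ge A$. By (b), $V(a,2)\le a$. Since $V(a,1)$ is a convex combination of $a$ and $V(a,2)$, we get $V(a,2)\le V(a,1)\le a$. Now $V_n(a,\ell+1)\le V(a,\ell)$ for all $a\ge A$ and $\ell\ge1$, by induction on $n$. The case $\ell=1$ was just shown, and for $\ell\ge2$ we compare the second line of \eqref{eq:T} term by term.

(d) Condition \eqref{eq:I} forces $u<1$. So (c) applies with $A=1$ and gives $V(1,\ell)\le V(1,1)\le q$. Then $V_n(0,\ell)=0$ for all $\ell$, by induction on $n$. The claim follows from (b) and (c).
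\end{proof}

A larger $p$ makes the race easier to win, but it also makes each level more expensive. The next lemma shows that the first effect dominates. We write $V^p$ when the power needs to be displayed.

\begin{lemma}\label{lem:mono}
If $p<p'<1/2$ and $u(p')\le1$, then $V^p(a,\ell)\le V^{p'}(a,\ell)$ for all $a,\ell\ge1$. Consequently $\max\{0,1-u(p)\}$ is non-increasing on $(0,1/2)$.
\end{lemma}

\begin{proof}
Let $f=V^{p'}$ and $q'=1-p'$, and let $T$ be the operator for $p$. It suffices to show $Tf\le f$ for $a\ge1$, since then $T^n0\le f$ there. Lemma~\ref{lem:V}(c) applies to $f$ with $A=1$.

For $\ell=1$ we have $(Tf)(a,1)=a-q(1-\gamma^-)(a-f(a,2))$. This is at most $f(a,1)$, because $q>q'$ and $f(a,2)\le a$.

For $\ell\ge2$ put $Y=f(a+1,\ell-1)-q'$ and $Z=f(a,\ell+1)$. Then
\[pf(a+1,\ell-1)+qZ-pq\le pY+qZ.\]
The right side is a convex combination of $Z$ and $p'Y+q'Z$, and both are at most $f(a,\ell)$.
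\end{proof}

\begin{lemma}\label{lem:suff}
If $p<1/2$ and \eqref{eq:I} holds, then \frontier\ is a best response in the immediate-release game.
\end{lemma}

\begin{proof}
Use Proposition~\ref{prop:pot} with $\f=V$ for $\ell\ge1$. Lemma~\ref{lem:V}(d) gives the required upper bound on $\f$. For $\ell\ge2$ we have $m(B)=V(a,\ell+1)$, so \eqref{eq:pot} follows from Lemma~\ref{lem:V}(d) and $V=TV$.

For $\ell=1$ put $M=\gamma^-a+(1-\gamma^-)V(a,2)$. Since $V(a,2)\le a$, we have $m(B)\le M\le a$, whether or not the top of $B$ is the challenger. Hence $\f(B)=pa+qM\ge m(B)$. Finally $\f(B^+)=a+q$, so $p\f(B^+)+qM-pq=\f(B)$.
\end{proof}

\subsection{A matching upper bound}

\begin{lemma}\label{lem:nec}
If $p\ge1/2$, or if $p<1/2$ and \eqref{eq:I} fails, then some immediate-release strategy has utility above $p$.
\end{lemma}

\begin{proof}
In both cases $V_N(1,1)>q$ for some $N$. For $p\ge1/2$ this holds because $V_2(1,2)\ge p(3p-1)>0$, which gives $V_3(1,1)>p\ge q$.

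Miner~1 plays in cycles. He first mines on the tip, and the cycle ends if he succeeds. Otherwise he mines for one phase on the parent of the new tip. If he fails again, the cycle ends. If he succeeds, he ends the cycle with an optimal race of at most $N$ phases from $(1,1)$. The expected surplus of a cycle is
\[pq+q\bigl(-p+pV_N(1,1)-pq\bigr)=pq\bigl(V_N(1,1)-q\bigr)>0.\]
The cycles are independent, identically distributed and of bounded length, and none of them alters the chain built by earlier ones. By the law of large numbers, $S_t/H_t$ converges almost surely to a constant above $p$.
\end{proof}

\subsection{Locating the threshold}\label{sec:num}

For the numerical bounds, let $\gamma^-=0$ and $p<1/2$. We bound the value of long branches by the functions
\[
F_{x,y}(a,\ell)=\kappa\ell-p-y(1-\rho^\ell)+(1+x)\rho^\ell\Bigl(a+\frac{q\ell}\delta\Bigr)-x\Bigl(a-\frac{p\ell}\delta\Bigr).
\]

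\begin{lemma}\label{lem:tail}
\begin{enumerate}
\item[(a)] If $F_{0,y}(A,\ell)\ge0$ for all $\ell\ge1$, then $V(A,\ell)\le F_{0,y}(A,\ell)$ for all $\ell\ge1$.
\item[(b)] Let $L\ge2$, $x=\rho^L/(1-\rho^L)$ and $y=(1+x)(\kappa L-p+Lx/\delta)$. Then $V(a,\ell)\ge F_{x,y}(a,\ell)$ for all $a\ge0$ and $1\le\ell\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $(Pf)(a,\ell)=pf(a+1,\ell-1)+qf(a,\ell+1)$. The operator $P$ fixes the four functions $1$, $\rho^\ell$, $a-p\ell/\delta$ and $\rho^\ell(a+q\ell/\delta)$, and it maps $\kappa\ell$ to $\kappa\ell+pq$. So $F=F_{x,y}$ satisfies $F=PF-pq$. Also $F(a,0)=a-p$. With the convention $f(a,0)=a-p$, the first line of \eqref{eq:T} reads $Tf=Pf-pq$.

(a) $F_{0,y}$ increases with $a$. On the region $a\ge A$ it is therefore a nonnegative fixed point of $T$, and it dominates every $V_n$ there.

(b) The choice of $x$ and $y$ makes $F(a,L)=0$. The difference $g=V-F$ satisfies $g\ge Pg$ for $0<\ell<L$. It is nonnegative for $\ell\in\{0,L\}$ and grows at most linearly in $a$. The exit time of the walk $P$ from this strip has a geometric tail, so optional stopping gives $g\ge0$.
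\end{proof}

\begin{lemma}\label{lem:num}
For $\gamma^-=0$,
\begin{align*}
u(0.4194)&\le0.2776,& u(0.3293927)&\le0.0346464,& u(0.3058)&=0,\\
u(0.4195)&\ge0.2775,& u(0.3293928)&\ge0.0346460,& u(0.3059)&>0.
\end{align*}
\end{lemma}

\begin{proof}
Tables~\ref{tab:1} and~\ref{tab:2} contain five arrays. The top row of each array, $a=A$, is the bound of Lemma~\ref{lem:tail} for the stated $y$ or $L$. Every other entry is \eqref{eq:T} evaluated at the entry above and to the left and the entry to the right, with blanks read as $0$. Entries are rounded up in the upper arrays and down in the lower arrays.

In a lower array, go through the rows from the top, and through each row from right to left. Since $V=TV\ge0$ and $T$ is monotone, each entry is at most the corresponding value of $V$.

For the upper arrays we first check the hypothesis of Lemma~\ref{lem:tail}(a). It is automatic when $\kappa\ell-p\ge y$, which leaves finitely many values:
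\begin{center}
\begin{tabular}{lcccl}
$p$&$A$&$y$&automatic for&least remaining value of $F_{0,y}(A,\ell)$\\\hline
$0.4194$&$22$&$16.667$&$\ell\ge12$&$0.0007\ldots$ at $\ell=8$\\
$0.3293927$&$12$&$3.627$&$\ell\ge7$&$0.0003\ldots$ at $\ell=4$\\
$0.3058$&$5$&$2.427$&$\ell\ge5$&$0.00008\ldots$ at $\ell=3$
\end{tabular}
\end{center}
Extend each upper array to a function $f$ on $1\le a\le A$, $\ell\ge1$, by repeating the last entry in the top row and filling the other rows with zeros. Since $V(A,2)\le A$, Lemma~\ref{lem:V}(c) gives $V(A,\cdot)\le f(A,\cdot)$. Wherever we filled in $f(a,\ell)=0$, we have $f(a+1,\ell-1)\le q$ and $f(a,\ell+1)=0$, so $Tf=0$ there. Thus $Tf\le f$ for $a<A$, and $V_n\le f$ for all $n$ by induction.

The entries at $(1,2)$ give five of the six claims. For $p=0.3059$, Lemma~\ref{lem:tail}(b) with $L=3$ gives $V(2,1)>0.6942>q$. Hence $u\ge p(V(2,1)-q)>0$.
\end{proof}

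\begin{table}[t]
\centering\footnotesize\setlength{\tabcolsep}{3.2pt}
\caption{Bounds on $V(a,\ell)$ on the two sides of $h_0$.}\label{tab:1}
\medskip
\begin{tabular}{r|rrrrrr|rrrrrr}
&\multicolumn{6}{c|}{upper: $p=0.4194$, $y=16.667$}&\multicolumn{6}{c}{lower: $p=0.4195$, $L=7$}\\
$a\backslash\ell$&1&2&3&4&5&6&1&2&3&4&5&6\\\hline
22&14.9573&9.8699&6.0926&3.4066&1.6134&0.5408&&&&&&\\
21&14.2373&9.3522&5.7226&3.1460&1.4368&0.4332&&&&&&\\
20&13.5217&8.8420&5.3640&2.9024&1.2845&0.3591&&&&&&\\
19&12.8107&8.3397&5.0158&2.6712&1.1453&0.2953&&&&&&\\
18&12.1037&7.8444&4.6762&2.4491&1.0144&0.2369&&&&&&\\
17&11.4000&7.3547&4.3436&2.2341&0.8894&0.1820&&&&&&\\
16&10.6990&6.8697&4.0166&2.0246&0.7688&0.1296&&&&&&\\
15&10.0002&6.3884&3.6940&1.8194&0.6515&0.0790&&&&&&\\
14&9.3031&5.9102&3.3750&1.6175&0.5369&0.0298&9.2822&5.8729&3.3294&1.5731&0.5023&0.0112\\
13&8.6085&5.4362&3.0623&1.4245&0.4349&&8.5934&5.4091&3.0298&1.3948&0.4163&\\
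12&7.9181&4.9695&2.7601&1.2464&0.3540&&7.9075&4.9502&2.7371&1.2257&0.3415&\\
11&7.2314&4.5090&2.4657&1.0763&0.2793&&7.2241&4.4955&2.4494&1.0617&0.2706&\\
10&6.5473&4.0532&2.1768&0.9114&0.2079&&6.5425&4.0440&2.1654&0.9011&0.2018&\\
9&5.8654&3.6010&1.8920&0.7501&0.1388&&5.8622&3.5947&1.8841&0.7428&0.1344&\\
8&5.1849&3.1513&1.6101&0.5913&0.0711&&5.1829&3.1472&1.6048&0.5863&0.0680&\\
7&4.5055&2.7035&1.3304&0.4344&0.0045&&4.5043&2.7009&1.3269&0.4310&0.0024&\\
6&3.8339&2.2691&1.0730&0.3145&&&3.8334&2.2678&1.0712&0.3131&&\\
5&3.1684&1.8453&0.8282&0.2066&&&3.1683&1.8447&0.8272&0.2058&&\\
4&2.5070&1.4284&0.5908&0.1039&&&2.5070&1.4282&0.5903&0.1034&&\\
3&1.8481&1.0159&0.3581&0.0043&&&1.8482&1.0159&0.3579&0.0041&&\\
2&1.2091&0.6377&0.1826&&&&1.2091&0.6377&0.1826&&&\\
1&0.5806&0.2776&0.0240&&&&0.5805&0.2775&0.0239&&&
\end{tabular}
\end{table}

\begin{table}[t]
\centering\footnotesize\setlength{\tabcolsep}{3.5pt}
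\caption{Bounds on $V(a,\ell)$ used in Section~\ref{sec:str}.}\label{tab:2}
\medskip
\begin{tabular}{r|rrr|rrr|rr}
&\multicolumn{3}{c|}{upper: $p=0.3293927$,}&\multicolumn{3}{c|}{lower: $p=0.3293928$,}&\multicolumn{2}{c}{upper: $p=0.3058$,}\\
&\multicolumn{3}{c|}{$y=3.627$}&\multicolumn{3}{c|}{$L=4$}&\multicolumn{2}{c}{$y=2.427$}\\
$a\backslash\ell$&1&2&3&1&2&3&1&2\\\hline
12&5.3320925&2.0569118&0.5363193&&&&&\\
11&4.8583668&1.8416844&0.4566386&&&&&\\
10&4.3924491&1.6381004&0.3857443&&&&&\\
9&3.9299810&1.4396602&0.3186852&&&&&\\
8&3.4690368&1.2434925&0.2533205&&&&&\\
7&3.0087659&1.0483288&0.1887043&&&&&\\
6&2.5487924&0.8536086&0.1244188&&&&&\\
5&2.0889502&0.6590842&0.0602793&2.0888687&0.6589621&0.0601880&1.87275&0.49517\\
4&1.6308731&0.4671918&&1.6308554&0.4671651&&1.47340&0.36041\\
3&1.2002943&0.3163046&&1.2002906&0.3162988&&1.08282&0.23828\\
2&0.7757897&0.1744751&&0.7757889&0.1744738&&0.69410&0.11884\\
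1&0.3526269&0.0346464&&0.3526266&0.0346460&&0.30580&
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:imm}]
Let $\gamma^-\in[0,1)$ be arbitrary. By Lemmas~\ref{lem:V}(a) and~\ref{lem:mono}, the function
\[(1-\gamma^-)\max\{0,1-u(p)\}-p/q\]
is continuous and strictly decreasing on $(0,1/2)$. It is positive near $0$, because $u(p)\to0$ by Lemma~\ref{lem:V}(a) with $N=0$. It is negative near $1/2$, because $u\ge p(3p-1)$. So the root $h$ exists and is unique, and \eqref{eq:I} holds exactly for $p\le h$. Lemmas~\ref{lem:suff} and~\ref{lem:nec}, applied to each miner, give the characterization.

For $\gamma^-=0$, condition \eqref{eq:I} says $u\le(1-2p)/(1-p)$. The right side is $0.27764\ldots$ at $p=0.4194$ and $0.27734\ldots$ at $p=0.4195$. Lemma~\ref{lem:num} places $h_0$ strictly between these points.
\end{proof}

The function in this proof decreases at rate at least $1$. Bisection with the error bound of Lemma~\ref{lem:V}(a) therefore finds $h_0$ to within $2^{-n}$ in time polynomial in $n$.

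\section{The Strategic-Release Game}\label{sec:str}

Withholding creates two new kinds of branch: those that lead and those that are early. For an early branch of $a$ blocks we use the potential
\[W(a)=pa+q\bigl(\gamma^+a+(1-\gamma^+)V(a,2)\bigr).\]
One more condition is needed, and it too has two equivalent forms:
\begin{equation}\label{eq:S}
(1-\gamma^+)(1-u)\ge p/\delta\qquad\Longleftrightarrow\qquad W(1)\le1-\kappa. \tag{S}
\end{equation}

\subsection{\frontier\ is a NE iff \boldmath$p\le\hat h_0$, where $\hat h_0=0.3293927\ldots$}

\begin{theorem}\label{thm:str}
The equation
\[(1-\gamma^+)\bigl(1-u(p)\bigr)=\frac p{1-2p}\]
has a unique root $h^+$ in $(0,1/2)$. In the strategic-release game, \frontier\ is a Nash equilibrium if and only if $p_i\le\hat h:=\min\{h,h^+\}$ for every miner $i$. For $\gamma^-=\gamma^+=0$ the threshold $\hat h_0$ satisfies $0.3293927<\hat h_0<0.3293928$.
\end{theorem}

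\begin{lemma}\label{lem:suff2}
If $p<1/2$ and both \eqref{eq:I} and \eqref{eq:S} hold, then \frontier\ is a best response in the strategic-release game.
\end{lemma}

\begin{proof}
Extend the potential of Lemma~\ref{lem:suff} by $\f=W(a)\le a$ on early branches. We verify \eqref{eq:pot}. Branches with $\ell\ge1$ that are not early were treated in Lemma~\ref{lem:suff}. For early branches, the argument given there for $\ell=1$ applies with $\gamma^+$ in place of $\gamma^-$.

For $\ell\le0$ we claim that $m(B)\le\f(B)-\mu$. If $\ell\le-1$, the branch still leads after Miner~2 mines. Each block that ceases to be fresh lowers its potential by exactly $1$, so equality holds. If $\ell=0$, the branch becomes early. Either it keeps all $a$ blocks, or it keeps one and $a-1$ cease to be fresh. Lemma~\ref{lem:V}(b) gives $W(a)\le a-1+W(1)$. Hence, by \eqref{eq:S},
\[m(B)\le a-1+W(1)\le a-\kappa=\f(B)-\mu.\]
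This proves the claim, and with it the first inequality in \eqref{eq:pot}. The second follows because $\f(B^+)=\f(B)+1+\mu$ and $p(1+\mu)-q\mu-pq=p^2-\delta\mu=0$.
\end{proof}

\begin{lemma}\label{lem:nec2}
If $p<1/2$ and \eqref{eq:S} fails, then some strategy has utility above $p$.
\end{lemma}

\begin{proof}
Choose $N$ such that $w:=p+q(\gamma^++(1-\gamma^+)V_N(1,2))>1-\kappa$. Miner~1 starts a cycle by mining on the tip. If he fails, the cycle ends with surplus $-p$. If he succeeds, he withholds the block and mines on it. There are two cases.
\begin{itemize}
\item Miner~2 finds the next block. Miner~1 then releases his own block, which is early, and races for at most $N+1$ phases. The expected surplus of the cycle in this case is $w-p$.
\item Miner~1 finds the next block. He continues in private until his lead drops from two blocks to one, and then releases everything. By Wald's identity this takes $1/\delta$ phases on average and yields $p/\delta$ further blocks of his. Every level added in the cycle is his, so the expected surplus is $q(2+p/\delta)$.
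\end{itemize}
Overall, the expected surplus of a cycle is
\[-pq+pq(w-p)+p^2q(2+p/\delta)=pq(w-1+\kappa)>0.\]
Cycles have finite mean length, and we conclude as in Lemma~\ref{lem:nec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:str}]
The function $(1-\gamma^+)\max\{0,1-u(p)\}-p/\delta$ is continuous and strictly decreasing on $(0,1/2)$, with limits $1-\gamma^+$ and $-\infty$. So $h^+$ exists and is unique, and \eqref{eq:S} holds exactly for $p\le h^+$. Lemmas~\ref{lem:nec}, \ref{lem:suff2} and~\ref{lem:nec2} give the characterization.

For $\gamma^-=\gamma^+=0$, condition \eqref{eq:S} says $u\le(1-3p)/(1-2p)$. The right side is $0.0346465\ldots$ at $p=0.3293927$ and $0.0346456\ldots$ at $p=0.3293928$. By Lemma~\ref{lem:num}, $h^+$ lies strictly between these points. In particular $h^+<h_0$.
\end{proof}

\subsection{When the threshold has a closed form}

From now on $\gamma^-=0$ and $\gamma^+=\gamma$, and we write $\hat h(\gamma)$ for the threshold. On $(0,h_0]$ the function $u$ is continuous and non-decreasing. By Lemma~\ref{lem:num}, its largest zero $\bar p$ there satisfies $0.3058\le\bar p<0.3059$. Put
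\[\bar\gamma=\frac{1-3\bar p}{1-2\bar p}\in(0.212,\,0.213).\]

\begin{theorem}\label{thm:gamma}
We have $\hat h(\gamma)\le(1-\gamma)/(3-2\gamma)$, with equality if and only if $\gamma\ge\bar\gamma$. There is no open subinterval of $(0,\bar\gamma)$ on which $\hat h$ is continuously differentiable.
\end{theorem}

The reason for the second statement is that the optimal rule for giving up changes at a dense set of powers.

\begin{lemma}\label{lem:kink}
The points at which $u$ is not differentiable are dense in $(\bar p,h_0)$.
\end{lemma}

\begin{proof}
For $p\le h_0$ and $\ell\ge2$, the recurrence and the inequalities $0\le V(a,\ell+1)\le V(a,\ell)$ give
\begin{equation}\label{eq:cont}
V(a,\ell)>0\iff V(a+1,\ell-1)>q.
\end{equation}
By Lemma~\ref{lem:V}(d), it follows that
\begin{equation}\label{eq:log}
V(a,\ell)>0\implies(a+1)\rho^{\ell-2}>q.
\end{equation}
In the other direction, Lemma~\ref{lem:tail}(b) with $L=\ell+1$ gives $V(a,\ell)\ge(1-\rho)\rho^\ell a-O(\ell)$ for fixed $p$.

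Let $\bar p<p'<p''<h_0$, and choose $r$ strictly between $p'/(1-p')$ and $p''/(1-p'')$. Fix a large $k$ and put $A=\lfloor r^{-k}\rfloor$. The two estimates show that $V^{p'}(A,k)=0<V^{p''}(A,k)$. Let $z$ be the largest $p\in[p',p'']$ with $V^p(A,k)=0$. By continuity and \eqref{eq:cont}, $V^z(A+1,k-1)=1-z$. Lemma~\ref{lem:mono} then gives
\begin{equation}\label{eq:slope}
V^p(A,k)\ge p\bigl(V^p(A+1,k-1)-q\bigr)\ge p(p-z)\qquad\text{for }z\le p\le p''.
\end{equation}
As $k$ is large, Lemma~\ref{lem:V}(b) also gives $V^z(A,k-1)>0$.

Consider the race from $(1,2)$ in which Miner~1 gives up at the first state where $V^z=0$. When his power is $p$, let $v(p)$ be his expected surplus, and let $\pi(p)$ be the probability that he follows the path
\[(1,2),(2,1),(2,2),(3,1),\dots,(A,1),(A,2),\dots,(A,k).\]
We have $V^z(1,2)>0$ and $V^z(A,k-1)>0$, and $V^z$ is monotone in each coordinate. So $V^z$ is positive on this path before its last state, and $\pi$ is positive and continuous.

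By \eqref{eq:log}, any history of $n$ phases of this race ends with $\ell=O(\log n)$. The numbers of blocks found by the two miners therefore differ by $O(\log n)$. There are at most $2^n$ such histories. Their probabilities, and the absolute values of the derivatives of these probabilities in $p$, sum to at most $n^{O(1)}\theta^n$, uniformly for $p$ near $z$. Surpluses and values of $V$ after $n$ phases are $O(n)$. Hence $v$ is differentiable near $z$, and we may iterate $V^p=TV^p$ along the race with a remainder that tends to $0$. This yields
\[u(z)=v(z)\qquad\text{and}\qquad u(p)\ge v(p)+\pi(p)V^p(A,k).\]
Thus $u-v$ has a local minimum at $z$. By \eqref{eq:slope}, it grows at least linearly to the right of $z$. So $u$ is not differentiable at $z\in[p',p'']$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
The number $(1-\gamma)/(3-2\gamma)\le1/3$ is the root of $1-\gamma=p/\delta$. Since $u\ge0$, the root $h^+$ is at most this number. In particular $h^+<h_0$, so $\hat h=h^+$. Equality holds exactly when $u$ vanishes at $(1-\gamma)/(3-2\gamma)$. This means $(1-\gamma)/(3-2\gamma)\le\bar p$, that is, $\gamma\ge\bar\gamma$.

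On $(0,\bar\gamma)$ the function $\hat h$ is the inverse of the strictly decreasing map
\[p\mapsto1-\frac{p}{(1-2p)(1-u(p))},\qquad\bar p<p<\hat h_0.\]
If $\hat h$ were continuously differentiable on an interval, its derivative would be nonzero on a smaller one. The displayed map, and hence $u$, would then be differentiable on an interval. This contradicts Lemma~\ref{lem:kink}.
\end{proof}

\end{document}
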